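\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate,thmtools,thm-restate}
\declaretheorem[name=Theorem]{theorem-main}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{Constant vs polynomial distortion in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $d\ge3$ and let $k=\lceil 2(d-1)/3\rceil$.
We prove that it is NP-hard to distinguish $n$-point metric spaces that embed into $\R^d$ with constant distortion from those that require distortion $n^{1/k-\varepsilon}$.
For $d=4$ the exponent is $\frac12$, which matches the guarantee of a random projection.
This determines the optimal approximation exponent for embeddings into $\R^4$.
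For $d=3$ the exponent is again $\frac12$, even for subsets of $\R^4$.
The proofs pass from an embedding of a finite sample, through a \v Cech complex, to a continuous map of the sampled polyhedron.
Linking numbers of fundamental classes then recover a satisfying assignment of a Boolean formula.
\end{abstract}

\maketitle

\section{Introduction}

A map $f\colon X\to\R^d$ on a metric space $(X,\rho)$ has \emph{distortion} at most $D$ if, after rescaling,
\begin{equation}\label{eq:dist}
\rho(x,x')\le\|f(x)-f(x')\|\le D\rho(x,x')\qquad\text{for all }x,x'\in X.
\end{equation}
Let $c_d(X)$ be the infimum of the distortions of such maps.
A basic question about metric embeddings is how well $c_d(X)$ can be approximated in polynomial time, when $d$ is fixed and $X$ has $n$ points.

Matou\v sek~\cite{Mat} showed that Bourgain's embedding, followed by a random projection, always achieves distortion $O(n^{2/d}\log^{3/2}n)$.
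This is also the approximation ratio of the method, which makes no attempt to detect whether $X$ has a better embedding.
In the other direction, B\u adoiu, Chuzhoy, Indyk, and Sidiropoulos~\cite{BCIS} proved NP-hardness of approximation within roughly $n^{1/12}$ for $d=1$.
Matou\v sek and Sidiropoulos~\cite{MS} proved NP-hardness within $n^{1/(22d-10)-\varepsilon}$ for $d\ge2$.
For $d\ge3$ they also showed that it is NP-hard to distinguish constant distortion from distortion $n^{c/d}$, where $c>0$ is an unspecified universal constant.
So the best approximation exponent has order $1/d$, but to our knowledge its value has not been found in any dimension.

We find it in dimension four, as a case of the following theorem.

\begin{restatable}{theorem-main}{mainOne}\label{thm:1}
Let $d\ge3$ and $k=\lceil2(d-1)/3\rceil$. There are constants $D_0$ and $C$, depending only on $d$, with the following properties.
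\begin{enumerate}[(a)]
\item For every $\varepsilon>0$, it is NP-hard to distinguish $n$-point metric spaces with $c_d(X)\le D_0$ from those with $c_d(X)\ge n^{1/k-\varepsilon}$.
\item Under the Exponential Time Hypothesis, no polynomial-time algorithm distinguishes $c_d(X)\le D_0$ from $c_d(X)\ge n^{1/k}/\log^Cn$.
\end{enumerate}
When $d=3$, both statements hold for subsets $X$ of Euclidean $\R^4$.
\end{restatable}

The exponent $1/k$ is at least $\frac{3}{2d}$, so in every dimension $d\ge3$ it is within a factor $\frac43$ of the exponent of random projection.
For $d=3$ and $d=4$ it equals $\frac12$, where the explicit exponents of~\cite{MS} are $\frac1{56}$ and $\frac1{78}$.
For $d\in\{3,4,5,7\}$ we have $k=\lceil d/2\rceil$.
In these dimensions our hard instances essentially attain the largest distortion that $n$-point spaces are known to require, namely $\Omega(n^{1/\lceil d/2\rceil})$~\cite{Mat}.
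For $d=4$ the bounds meet.

\begin{restatable}{theorem-main}{mainTwo}\label{thm:2}
Unless $\mathrm P=\mathrm{NP}$, the infimum of all $\beta$ such that $c_4(X)$ can be approximated within $O(n^\beta)$ in polynomial time equals $\frac12$.
Under the Exponential Time Hypothesis, the ratio $O(\sqrt n\log^{3/2}n)$ is optimal up to a power of $\log n$.
\end{restatable}

Both theorems come from one reduction, in which the density $M$ of a sample is a free parameter.

\begin{restatable}{theorem-main}{mainThree}\label{thm:3}
Let $d\ge3$ and $k=\lceil2(d-1)/3\rceil$. There are constants $D_0,C,\gamma>0$ and an algorithm with the following properties.
Given a 3-CNF formula with $N\ge2$ clauses and an integer $M\ge10$, it produces in time polynomial in $N$ and $M$ a metric space $X$ with $M\le|X|\le CN^CM^k\log M$, such that
\begin{enumerate}[(a)]
\item $c_d(X)\le D_0$ if the formula is satisfiable, and
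\item $c_d(X)\ge\gamma M$ if it is not.
\end{enumerate}
When $d=3$, the space $X$ is a subset of $\R^4$.
\end{restatable}

Our argument resembles the method by which Adams, Frick, Majhi, and McBride~\cite{AFMM} bound Gromov--Hausdorff distances from below.
They turn a discontinuous correspondence with a dense sample into continuous maps through \v Cech complexes, and they use the mod $2$ fundamental class as an obstruction.
We apply two analogous steps to a sample of a $k$-dimensional polyhedron $K$ that encodes a formula.
An embedding of the sample with distortion below $\gamma M$ yields a continuous map of $K$ that keeps separated pieces apart.
The fundamental classes of spheres in $K$ then have well-defined linking numbers, and these form a satisfying assignment.
Continuous extensions of embeddings of samples also appear in~\cite{Mat,MS}.
The gain here comes from sampling only $k$-dimensional objects, at a spacing of $1/M$ times the local scale.

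For $d\ge4$ the two topological ingredients are known.
One is a complex of van Kampen type that forces a linking, and the other is a torus that forbids two simultaneous linkings, as in the Borromean rings.
They were combined by Segal and Spie\.z~\cite{SS} and by Freedman, Krushkal, and Teichner~\cite{FKT}.
Matou\v sek, Tancer, and Wagner~\cite{MTW} used them to prove that embeddability of $k$-complexes in $\R^d$ is NP-hard for $d\ge4$ and $(2d-2)/3\le k\le d$.
Skopenkov and Tancer~\cite{ST} extended this, for $d=3k/2+1$, to maps that need only separate disjoint faces.
We arrange the ingredients along two flat spheres, so that satisfiable formulas give embeddings whose distortion does not grow with the formula.

Dimension three needs a different construction.
Embeddability of $2$-complexes in $\R^3$ is NP-hard~\cite{dMRST}, but that result concerns injective maps, which a sample does not provide.
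We use two surfaces with small holes, each hole being open to one nearby curve and effectively closed to everything else.
Punctured spheres also occur in~\cite{MS}.
By letting the surfaces approach each hole conically, we pay only a factor $\log M$ in the number of points for the two scales involved.

Section~\ref{sec:background} collects background.
Section~\ref{sec:obstructions} proves the two obstructions.
We prove Theorem~\ref{thm:3} for $d\ge4$ in Section~\ref{sec:high} and for $d=3$ in Section~\ref{sec:three}.
Section~\ref{sec:density} deduces Theorems~\ref{thm:1} and~\ref{thm:2}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Background and notation}\label{sec:background}

Throughout, $d\ge3$ is fixed, constants depend only on $d$, and
\[
\ell=\lfloor(d-1)/3\rfloor,\qquad k=d-1-\ell=\lceil2(d-1)/3\rceil .
\]
Thus $k\ge2$, $k\ge2\ell$, and $k\ge\ell+1$. Moreover $\ell\ge1$ exactly when $d\ge4$.
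We write $\R^d=\R^k\times\R^{\ell+1}$ and $I^j=[-1,1]^j$.
The target $\R^d$ has the Euclidean norm.
The spaces that we sample carry the maximum norm, so that their distances are rational.

\subsection*{Piecewise linear maps}
We use two standard facts about piecewise linear (PL) maps; see~\cite{RS}.
First, a PL embedding of a compact polyhedron is bi-Lipschitz.
Second, any two orientation-preserving PL embeddings of an $m$-cube into a connected open subset of $\R^m$ are related by a PL isotopy of that subset (the disc theorem).

\subsection*{Embeddings of samples induce continuous maps}
The next lemma is analogous to the first step of~\cite{AFMM}.
We let the scale of the \v Cech complex vary from point to point, as in Whitney's extension theorem.

\begin{lemma}\label{lem:extend}
Let $(Z,\rho)$ be a metric space, let $X\subseteq Z$ be finite, and put $r(z)=\rho(z,X)$.
If $f\colon X\to\R^d$ satisfies~\eqref{eq:dist}, then there is a continuous map $g\colon Z\to\R^d$ with
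\[
\rho(z,z')-4D\bigl(r(z)+r(z')\bigr)\le\|g(z)-g(z')\|\le D\rho(z,z')+4D\bigl(r(z)+r(z')\bigr).
\]
\end{lemma}

\begin{proof}
For $z\notin X$ and $x\in X$ let $\psi_x(z)=\max\{0,2r(z)-\rho(z,x)\}$.
After normalization, these numbers are the barycentric coordinates of a point in the \v Cech complex of $X$ at scale $2r(z)$.
Extending $f$ linearly over that complex gives
\[
g(z)=\frac{\sum_x\psi_x(z)f(x)}{\sum_x\psi_x(z)}.
\]
Put $g=f$ on $X$. Then $g$ is continuous, since it is constant near each point of $X$.

Let $h\colon Z\to X$ be a possibly discontinuous choice of nearest point.
Every $x$ with $\psi_x(z)>0$ is within $3r(z)$ of $h(z)$, so $\|g(z)-f(h(z))\|\le3Dr(z)$.
Also $\rho(h(z),h(z'))$ differs from $\rho(z,z')$ by at most $r(z)+r(z')$.
Both inequalities now follow from~\eqref{eq:dist}.
\end{proof}

\subsection*{Fundamental classes and linking numbers}
All chains and cohomology groups have $\Z/2$ coefficients, and we identify a closed manifold with its fundamental cycle.
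Let $A$ and $B$ be cycles with $\dim A+\dim B=d-1$, and let $g$ be a continuous map to $\R^d$ under which they have disjoint images.
The \emph{linking number} $\lk(A,B)\in\Z/2$ is the degree of the map $A\times B\to S^{d-1}$ that sends $(a,b)$ to the direction of $g(a)-g(b)$.
It is additive in each cycle, and it vanishes if $A$ bounds a chain whose image misses $g(B)$.
In general position, it counts the intersections of $g(B)$ with a chain bounded by $g(A)$.

For a $(d-1)$-cycle $B$ and a point $y\notin g(B)$, the same definition gives the \emph{winding number} $w_B(y)$.
It is locally constant in $y$, and it vanishes outside any ball containing $g(B)$.

We need two classical results.

\begin{lemma}[van Kampen parity~\cite{vK}]\label{lem:vk}
Let $L$ be a finite complex. Suppose that each pair of disjoint faces with dimension sum $d-1$ is contained in an even number of pairs of disjoint faces with dimension sum $d$.
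For a PL map $L\to\R^d$ in general position, count the intersection points of all unordered pairs of disjoint faces with dimension sum $d$.
The parity of this count does not depend on the map.
\end{lemma}

Indeed, during a generic homotopy the parity for one pair changes only when a codimension-one subpair crosses, and each such crossing affects an even number of pairs.

\begin{lemma}[Arnold--Cohen relation~\cite{Cohen}]\label{lem:arnold}
On the space of triples $(x_0,x_1,x_2)$ of distinct points in $\R^d$, let $\omega_{ij}$ be the pullback of the generator of $H^{d-1}(S^{d-1})$ under the direction of $x_i-x_j$.
Then $\omega_{01}\omega_{02}+\omega_{01}\omega_{12}+\omega_{02}\omega_{12}=0$.
\end{lemma}

\subsection*{Grid drawings}
A \emph{grid drawing} of a graph places its vertices at points of $10\Z^2$ and routes its edges along the grid lines through $10\Z^2$.
Apart from common endpoints, edges meet only in transverse crossings.
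A graph of maximum degree four has a grid drawing of polynomial size in which the edges leave each vertex in prescribed distinct directions: give each edge a few rows and columns of its own.

\section{Two obstructions from linking numbers}\label{sec:obstructions}

The results of this section are variants of lemmas in~\cite{SS,FKT,MTW,ST}.
We prove them in the form we need, for maps that may fail to be injective.

\subsection*{Forcing a linking}
Let $F$ be the complex on the vertices $v_0,\dots,v_{d+2}$ whose faces are the sets of at most $k+1$ vertices that omit $v_1$, and the sets of at most $\ell+2$ vertices that contain $v_1$.
It has dimension $k$. Since $k+\ell=d-1$, exactly one of any two complementary vertex sets is a face.
Consider the maximal faces
\[
\sigma=\{v_0,v_2,\dots,v_{k+1}\},\qquad\tau=\{v_1,v_{k+3},\dots,v_{d+2}\},
\]
of dimensions $k$ and $\ell+1$.
The faces disjoint from $\tau$ form a $k$-sphere $\Sigma$, the boundary of the simplex on $\sigma\cup\{v_{k+2}\}$.

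\begin{lemma}\label{lem:model}
There is a map $F\to\R^d$, affine on faces and with rational vertices, whose only double point is a transverse intersection of the interiors of $\sigma$ and $\tau$.
\end{lemma}

We defer this computation to Appendix~\ref{app}.

\begin{lemma}\label{lem:force}
Let $g\colon F\setminus\operatorname{int}\tau\to\R^d$ be continuous and map disjoint faces to disjoint sets. Then $\lk(\partial\tau,\Sigma)=1$.
\end{lemma}

\begin{proof}
Two disjoint faces $\alpha,\beta$ with dimension sum $d-1$ leave out two vertices $v,v'$.
Exactly one of $\alpha\cup v$ and $\beta\cup v'$ is a face, and exactly one of $\alpha\cup v'$ and $\beta\cup v$ is a face.
So Lemma~\ref{lem:vk} applies, and by Lemma~\ref{lem:model} the parity is odd.
Approximate $g$ by a PL map and extend it over $\tau$, in general position.
The only disjoint faces that can now meet are $\tau$ and the faces of $\Sigma$. Hence they meet an odd number of times.
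\end{proof}

We package $F$ so that it can be attached to other spheres.
Choose affine coordinates in Lemma~\ref{lem:model} so that the image of $F$ meets the cube $Q=\frac12I^d$ exactly in the discs $\frac12I^k\times0$ of $\sigma$ and $0\times\frac12I^{\ell+1}$ of $\tau$.
Removing the interiors of these discs from $F$ leaves a polyhedron embedded in the shell between $\partial Q$ and a larger cube.
This shell is PL homeomorphic to a collar of $\partial Q$ inside $Q$, by a map fixing $\partial Q$.
We obtain a rational PL embedding of the polyhedron into $Q$ that meets $\partial Q$ exactly in $\frac12\partial I^k\times0$ and $0\times\frac12\partial I^{\ell+1}$.
We call it the \emph{block}, and we call the second of these spheres its \emph{outlet}.

Suppose that a $k$-sphere $S\subseteq\R^d$ meets a translate of $Q$ in the translate of $\frac12I^k\times0$.
To \emph{insert the block} into $S$ is to replace this disc by a translate of the block.
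The rest of $S$ then fills the hole in $\sigma$, so the result contains a copy of $F\setminus\operatorname{int}\tau$ with an enlarged face $\sigma$.
We call the copy of $\Sigma$ the \emph{modified sphere}.
The outlet and $\partial\tau$ cobound a copy of $S^\ell\times[0,1]$ that is disjoint from the modified sphere.

\subsection*{Forbidding two linkings}

\begin{lemma}\label{lem:torus}
Let $d\ge4$. Let $T=S^\ell\times S^\ell$, with factors $a=S^\ell\times\{*\}$ and $b=\{*\}\times S^\ell$, and let $P_1,P_2$ be $k$-spheres.
If $T$, $P_1$, and $P_2$ are mapped continuously to $\R^d$ with pairwise disjoint images, then
\[
\lk(a,P_1)\,\lk(b,P_2)=\lk(a,P_2)\,\lk(b,P_1).
\]
\end{lemma}

\begin{proof}
Pull back the relation of Lemma~\ref{lem:arnold} to $T\times P_1\times P_2$.
Since $k<d-1<2k$, we have $H^{d-1}(P_1\times P_2)=0$, so $\omega_{12}$ pulls back to zero.
Since $2\ell<d-1$, we have $H^{d-1}(T\times P_i)=H^\ell(T)\otimes H^k(P_i)$.
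So $\omega_{0i}$ pulls back to the product of the generator of $H^k(P_i)$ with a class $\alpha_i\in H^\ell(T)$, where $\alpha_i(a)=\lk(a,P_i)$ and $\alpha_i(b)=\lk(b,P_i)$.
The relation becomes $\alpha_1\alpha_2=0$.
Evaluating on the fundamental class of $T$ gives $\alpha_1(a)\alpha_2(b)+\alpha_2(a)\alpha_1(b)=0$.
\end{proof}

\section{The reduction in dimension four and higher}\label{sec:high}

We recall the statement to be proved. This section treats $d\ge4$, so that $\ell\ge1$.

\mainThree*

By a standard reduction~\cite{GJ}, we may assume that each clause has three literals, which are either all positive (\emph{type} $1$) or all negative (\emph{type} $2$).
We may also assume that both types occur.

\subsection*{The graph}
We build a graph $G$ as follows.
\begin{itemize}
\item Each clause has a vertex with one \emph{input} edge and three \emph{output} edges, one for each of its literals.
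\item For $i=1,2$, a \emph{source} of degree one is joined by a tree to the inputs of all clauses of type $i$.
\item There is a \emph{conflict} vertex of degree two for each pair consisting of a positive and a negative occurrence of one variable.
\item The output edge of each occurrence starts a tree. Its other leaves are the conflicts involving that occurrence and one further vertex, a \emph{cap}.
\end{itemize}
The inner vertices of these trees have degree three and are called \emph{forks}.
Each tree inherits the type of its source or clause.
Fix a grid drawing of $G$ in $\R^2\subseteq\R^k$ in which the two edges at each conflict leave along the first coordinate axis.

\subsection*{The complex}
Let $e,e'$ be two standard basis vectors of $\R^{\ell+1}$, and put $y_1=-10e$ and $y_2=10e$.
Choose an integer $W\equiv5\pmod{10}$, polynomial in $N$, with the drawing contained in $[-W+10,W-10]^k$.
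For $i=1,2$, consider the $k$-sphere
\[
S_i=\partial\bigl([-W,W]^k\times[y_i,2y_i]\bigr)\subseteq\R^k\times\R^{\ell+1}.
\]
Insert the block into $S_i$ at $(u,y_i)$, where $u$ is the position of the source of type $i$. Let $P_i$ be the modified sphere.

Let $\Theta$ be the union of the boundaries of the three cubes $I^{\ell+1}+2je'$ for $j=-1,0,1$.
The sum of these three \emph{inner} spheres is the \emph{outer} sphere, which bounds the union of the cubes.
Identify each of the four spheres with $\partial I^{\ell+1}$ by translating or scaling along $e'$.

The polyhedron $K$ consists of the two spheres with their blocks, together with one \emph{tube} $E\times\partial I^{\ell+1}$ for each edge $E$ of $G$.
The ends of the tubes are glued as follows.
\begin{itemize}
\item At a fork, the three ends are identified.
\item At a source, the end is identified with the outlet of its block.
\item At a clause, the input end is identified with the outer sphere of a copy of $\Theta$, and the output ends with its inner spheres.
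\item At a conflict, the ends of types $1$ and $2$ are identified with the factors $a$ and $b$ of a copy of $T=S^\ell\times S^\ell$.
\item At a cap of type $i$ with position $u$, the end is collapsed to the point $(u,y_i)\in P_i$.
\end{itemize}
There are no identifications at crossings. The dimension of $K$ is $\max\{k,\ell+1,2\ell\}=k$.

\subsection*{The metric}
Cut $[-W,W]^k$ into \emph{tiles}, the cubes of side $10$ centered at points of $10\Z^k$.
The part of $K$ over a tile is one of finitely many polyhedra.
Triangulate $K$ using fixed triangulations of these polyhedra that agree where tiles meet, so that all the pieces named above are subcomplexes.
There are $O(W^k)$ simplices.

Let $V$ be the vertex set. For $v\in V$, let $c(v)\in\R^k$ be the center of a tile over which $v$ lies.
We realize $K$ in $\R^k\times\R^V$ by sending $v$ to $(c(v),e_v)$, where $e_v$ is a basis vector, and extending affinely.
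This gives $K$ a metric in which simplices have bounded diameter and disjoint simplices are at distance at least $1/(k+1)$.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $K$ embeds into $\R^d$ with distortion bounded by a constant.
\end{lemma}

\begin{proof}
Choose one true literal in each clause.
Call an edge \emph{linked} if it lies in the tree of a source or of a chosen literal, and \emph{free} otherwise.
Every conflict has at least one free edge.
Over a point $u$ of an edge, the \emph{standard position} of the sphere of its tube is $\{u\}\times(y+\partial I^{\ell+1})$, where $y=y_i$ for a linked edge of type $i$, and $y=0$ for a free edge.

We leave the two spheres and their blocks where they are.
We embed the rest tile by tile, with second coordinate in $(-16,16)^{\ell+1}$, where $S_1\cup S_2$ appears as $\R^k\times\{y_1,y_2\}$.
Tubes enter and leave each tile in standard position.

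\emph{Straight pieces, bends, and forks.} Use the standard position throughout.

\emph{Crossings.} Shrink the sphere of one tube about its center to half its size near the crossing. Over the crossing the two spheres are then concentric or far apart, and in either case disjoint.

\emph{Sources.} Over the source, expand the outlet radially to the standard position, and continue along the edge.

\emph{Caps.} Take the cone from $(u,y_i)$ over the sphere that enters the tile. It meets $S_1\cup S_2$ only at its apex, whether the edge is linked or free.

\emph{Clauses.} Place $\Theta$ over the clause vertex, translated so that the cube of the chosen literal is centered at $y_i$.
The four tubes leave over four different half-lines.
The tube of the chosen literal is already in standard position.
Along the input edge, shrink the outer sphere through boxes onto the chosen inner sphere.
Along each of the other two edges, translate the sphere first parallel to $e$ and then parallel to $e'$, until it is centered at $0$.
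None of these motions meets $y_1$ or $y_2$.

\emph{Conflicts.} By symmetry, assume that the edge of $b$ is free, and that it arrives from the side $t>0$, where $t$ is the first coordinate measured from the conflict.
Let $Y$ be a slice $t=\text{const}$ of the open region available over this tile, with $S_1\cup S_2$ removed.
It is an open subset of $\R^{d-1}$, and it is connected because $S_1\cup S_2$ has codimension $\ell+1\ge2$.
Keep the tube of $a$ in standard position for $t\le0$.
In the slice $t=0$, the sphere $a$ has a PL product neighborhood $a\times I^k\subseteq Y$.
Since $k\ge\ell+1$, we can embed $T$ in it as $a\times\partial[0,1]^{\ell+1}$, with $a$ itself as the first factor.
Choosing the base point of $a$ inside a facet, we may assume that the second factor $b$ bounds an affine $(\ell+1)$-cube in $Y$.
The standard position of a free sphere also bounds such a cube.
Since $\ell+1<d-1$, both parametrized cubes extend to orientation-preserving affine $(d-1)$-cubes in $Y$.
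The disc theorem therefore moves $b$ to its standard position within $Y$.
Use the trace of this isotopy as the tube of $b$ for $t\ge0$.
It meets $T$ and the tube of $a$ only in the slice $t=0$, as it should.

Together these pieces form a PL embedding $f\colon K\to\R^d$.
Up to translation, we have used only finitely many embeddings over single tiles.
Both $f(x)$ and $x$ are within bounded distance of the center of the tile of $x$.
Hence $f$ changes all distances above some constant by a bounded factor.
Any two closer points lie over two tiles at bounded distance, and over two such tiles $f$ is one of finitely many PL embeddings, each of which is bi-Lipschitz.
\end{proof}

\begin{lemma}\label{lem:no}
If some continuous map $K\to\R^d$ sends disjoint simplices to disjoint sets, then the formula is satisfiable.
\end{lemma}

\begin{proof}
Such a map sends disjoint subcomplexes to disjoint sets.
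For an edge $E$, let $x_i(E)$ be the linking number of $P_i$ with a cross-section of the tube of $E$.
The tubes miss $P_1\cup P_2$ except at the caps.
So $x_i$ is well defined, and it is constant on each of the trees in $G$.

By Lemma~\ref{lem:force}, we have $x_i=1$ on the tree of the source of type $i$.
At a clause of type $i$, the outer sphere is the sum of the inner spheres, so some output edge has $x_i=1$.
Select the literal of such an edge.

In the tree of a literal of type $1$, the cross-section bounds a disc through the cap, and this disc misses $P_2$. So $x_2=0$ on that tree.
At each conflict, Lemma~\ref{lem:torus} now gives $\lk(a,P_1)\,\lk(b,P_2)=0$.
Thus no two selected literals are negations of each other, and making them all true satisfies the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3} for $d\ge4$]
Let $X$ consist of the points of $K$ whose barycentric coordinates are multiples of $1/M$.
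Then $M\le|X|=O(W^kM^k)$, and part (a) follows from Lemma~\ref{lem:yes}.

Suppose that $X$ embeds with distortion $D$.
Every point of $K$ is within $O(1/M)$ of $X$.
Lemma~\ref{lem:extend} thus gives a continuous map of $K$ under which the images of disjoint simplices are at distance at least $\frac1{k+1}-O(D/M)$.
If $D\le\gamma M$ for a small enough constant $\gamma$, then this is positive, and the formula is satisfiable by Lemma~\ref{lem:no}.
\end{proof}

\section{Punctured surfaces and the case of dimension three}\label{sec:three}

Now let $d=3$, so that $k=2$ and $\ell=0$.
In place of Lemma~\ref{lem:torus}, we use the fact that two disjoint connected surfaces allow only three of the four possible pairs of winding numbers.
This leads to the following problem.

An instance of the \emph{three-state problem} is a graph $G$ of maximum degree three with two distinguished leaves $o_0,o_1$, in which some edges carry a label in $\{0,1,2\}$.
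A \emph{solution} is a map $\varphi$ from the vertices to $\{0,1,2\}$ such that
\begin{itemize}
\item $\varphi(o_0)=0$ and $\varphi(o_1)=1$,
\item $\varphi(v)=\varphi(v')$ for each unlabeled edge $vv'$, and
\item $\varphi(v)=j\iff\varphi(v')=j$ for each edge $vv'$ with label $j$.
\end{itemize}

\begin{lemma}\label{lem:csp}
Satisfiability of 3-CNF formulas reduces in polynomial time to the three-state problem.
\end{lemma}

The proof is in Appendix~\ref{app}.

\subsection*{The complex and its sample}
Fix a grid drawing of an instance $G$ in $[-W+10,W-10]^2$, with $W$ a polynomially bounded integer.
We arrange that $o_0$ and $o_1$ lie at $u_*\pm(10,0)$ for a grid point $u_*$, and that the open segment between them misses the drawing.
On each labeled edge we choose a \emph{site}, which is a grid point where the edge runs straight and crosses nothing.
Put
\[
\delta=M^{-2},\qquad\lambda(u)=\min\bigl\{1,\max\{\delta,\operatorname{dist}(u,\text{sites})\}\bigr\}\quad\text{for }u\in\R^2.
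\]
The function $\lambda$ is PL and $1$-Lipschitz, and it will serve as the local scale.
We work in $\R^4=\R^2\times\R\times\R$, with points $x=(u,z,w)$, and write $\lambda(x)=\lambda(u)$.
We identify $\R^3$ with $\{w=0\}$ and a site $s$ with $(s,0,0)$.

Let $S_1,S_2\subseteq\R^3$ be the boundaries of the slabs
\[
\{u\in[-W,W]^2,\ -3\le z\le-\lambda(u)\}\quad\text{and}\quad\{u\in[-W,W]^2,\ \lambda(u)\le z\le3\}.
\]
Call the region between the slabs \emph{chamber} $0$, and the inside of $S_i$ \emph{chamber} $i$.
At each site $s$, the box $B_s=\{\|u-s\|\le\delta/2,\ |z|\le\delta\}\subseteq\R^3$ has its bottom face in $S_1$ and its top face in $S_2$.
Insert the block into $S_1$ at $(u_*,-1)$. Let $P_1$ be the modified sphere, and let $P_2=S_2$.

We form $K\subseteq\R^4$ from these spheres and the block in three steps.
\begin{enumerate}[(1)]
\item At a site $s$ of label $1$, remove the open top face of $B_s$. For label $2$, remove the open bottom face. For label $0$, remove both and add the four side faces.
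So at a site of label $j$, chamber $j$ stays closed and the other two chambers are joined.
\item Let $\eta\colon G\to[0,\frac12]$ be zero except for a standard PL bump of height $\frac12$ on one strand at each crossing.
Add a copy of $G$, placing a point drawn at $u$ at $(u,\eta,\lambda(u))$.
\item The outlet consists of the two points $(u_*,-1\pm\frac12)$.
Add the vertical segments from the upper one to $(u_*,1)\in P_2$, and from the lower one to $(u_*,-2)$.
Join $(u_*,0,0)$ to $o_0$, and $(u_*,-2,0)$ to $o_1$, by straight segments.
\end{enumerate}
The removed faces belong to $P_1\cup P_2$ but not to $K$.

Choose a finite set $X\subseteq K$ of rational points such that each $x\in K$ is within $\lambda(x)/M$ of $X$.
The part of $K$ where $\lambda=1$ needs $O(W^2M^2)$ points.
Near a site, for each dyadic $t$ between $\delta$ and $1$, the part where $\lambda$ is comparable to $t$ consists of $O(1)$ flat pieces of diameter $O(t)$, and so it needs $O(M^2)$ points.
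Hence we can take $M\le|X|=O(W^2M^2\log M)$.

\begin{lemma}\label{lem:yes3}
If $G$ has a solution, then $K$ embeds into $\R^3$ with distortion bounded by a constant.
\end{lemma}

\begin{proof}
Let $\varphi$ be a solution, and extend it along the edges of $G$ so that it changes only at sites.
Put $h_0=0$, $h_1=-2$, and $h_2=2$.
Let $f$ be the identity on $K\cap\R^3$.
Away from the sites, send the point $(u,\eta,\lambda(u))$ of $G$ to $(u,\eta+h_\varphi\lambda(u))$, which lies in chamber $\varphi$.
Send the last two segments of step (3) to the horizontal segments at heights $0$ and $-2$.

The formula for $f$ on $G$ is used where $\|u-s\|\ge\delta$ for all sites $s$.
Inside $\{\|u-s\|\le\delta,\ |z|\le3\delta\}$, we join the two loose ends by a PL arc that misses $K\cap\R^3$.
This is possible because, if the label is $j$, either both ends lie in chamber $j$ or both lie in the two chambers that have been joined.
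We use one fixed arc, scaled by $\delta$, for each label and each allowed pair of chambers.
The resulting map $f$ is a PL embedding.

Both $K$ and $f(K)$ lie within distance $3$ of the $u$-plane, and $f$ changes $u$ by at most $2\delta$.
So pairs whose $u$-coordinates are at least $1$ apart are distorted by a bounded factor.
The same holds for closer pairs with $\lambda=1$ at both points, since each lies in one of finitely many PL configurations that do not depend on $M$.

It remains to consider pairs whose $u$-coordinates are within $2$ of one site $s$.
Pairs in $\R^3$ are fixed.
A point $x$ of the edge through $s$ moves by $O(\lambda(x))$, while both $x$ and $f(x)$ are at distance $\Omega(\lambda(x))$ from $K\cap\R^3$.
This bounds the distortion of pairs with exactly one point on the edge.
Finally, consider two points of the edge.
If both satisfy $\|u-s\|\le2\delta$, they lie in a rescaled copy of one of finitely many PL configurations.
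Otherwise their distances before and after applying $f$ are both comparable to the distance between their $u$-coordinates.
\end{proof}

\begin{lemma}\label{lem:no3}
There is a constant $\gamma>0$ such that, if $X$ embeds into $\R^3$ with distortion $D\le\gamma M$, then $G$ has a solution.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:extend} with $Z=\R^4$, so that $g$ is also defined on the removed faces.
We have $Dr\le\gamma\lambda$ on $K$.
Each box $B_s$ lies within $\delta$ of the point $(s,0,\delta)\in K$, so $Dr\le2\gamma/M$ on $B_s$.
For small $\gamma$, the two inequalities of Lemma~\ref{lem:extend} give the following.
\begin{enumerate}[(i)]
\item If $x,x'\in K$ and $\|x-x'\|\ge c\lambda(x)$, then $g(x)\ne g(x')$. Here $c>0$ is any constant fixed before $\gamma$, and we use that $\lambda$ is $1$-Lipschitz.
\item If $x\in K$ and $\|x-s\|\ge1/M$, then $g(x)\notin g(B_s)$. Indeed, the distance from $x$ to $B_s$ is at least $\frac12\|x-s\|$, while the error term is at most $12\gamma\|x-s\|$.
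\item Let $\Omega_s$ be the closed unit ball about $g(s)$. All points of $K\cup B_s$ within $1/M$ of $s$ are mapped into $\Omega_s$. These balls are pairwise disjoint and miss the images of the vertices of $G$.
\end{enumerate}

\emph{The three states.}
Let $P_i^\circ$ be the set of points of $P_i$ at distance at least $1/M$ from all sites.
It is a sphere with finitely many disjoint discs removed, so it is connected, and it lies in $K$.
By (i) and (ii), $g(P_1^\circ)$ misses $g(P_2)$, and $g(P_2^\circ)$ misses $g(P_1)$.
We may therefore add constants to the winding numbers $w_{P_1}$ and $w_{P_2}$ to obtain functions $\alpha_1$ and $\alpha_2$ with
\[
\alpha_1=0\ \text{ on }g(P_2^\circ),\qquad\alpha_2=0\ \text{ on }g(P_1^\circ).
\]
Let $U$ be the open set of points outside $g(P_1\cup P_2)$ where $\alpha_1=\alpha_2=1$.
Its boundary lies in $g(P_1\cup P_2)$.
The closure of $U$ misses $g(P_1^\circ)$, because $\alpha_2$ vanishes near that set, and likewise it misses $g(P_2^\circ)$.
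By (iii), the boundary of $U$ therefore lies in $\bigcup_s\Omega_s$.
The complement of these balls is connected, and it contains points of $g(P_1^\circ)$, such as the image of a corner of the slab. Hence it is disjoint from $U$.

By (i)--(iii), the image of each vertex $v$ of $G$ lies in this complement and outside $g(P_1\cup P_2)$.
So $(\alpha_1,\alpha_2)$ takes one of the values $(0,0)$, $(1,0)$, $(0,1)$ at $g(v)$.
Define $\varphi(v)$ to be $0$, $1$, or $2$ accordingly.

\emph{The edges.}
A point $x$ of $G$ is at distance $\lambda(x)$ from $\R^3$.
By (i) and (ii), the image of an edge thus misses $g(K\cap\R^3)$, and it misses $g(B_s)$ for each site $s$ on another edge.
On an unlabeled edge, both $\alpha_1$ and $\alpha_2$ are therefore constant.
On an edge of label $j\in\{1,2\}$, no face of $P_j$ was removed at its site, so $\alpha_j$ is constant.
This says that $\varphi=j$ at both ends or at neither.

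Now take an edge of label $0$ with site $s$.
In the cycle $P_1+P_2+\partial B_s$, the two faces removed at $s$ cancel, so the winding number of this cycle is constant along the edge.
By (iii), $w_{\partial B_s}$ vanishes at the images of both ends.
Hence $\alpha_1+\alpha_2$ agrees at the two ends, which says that $\varphi=0$ at both or at neither.

\emph{The distinguished leaves.}
The block and the segments of step (3) form a fixed configuration in the region $\lambda=1$, so (i) and (ii) separate its disjoint pieces.
In particular, Lemma~\ref{lem:force} applies to our copy of $F\setminus\operatorname{int}\tau$.
It shows that $\alpha_1$ takes different values at the images of the two ends of the edge $\tau$.
One end is joined to both $o_0$ and $P_2^\circ$, and the other end is joined to $o_1$, by paths in $K$ that avoid $P_1$.
So $\alpha_1(g(o_0))=0$ and $\alpha_1(g(o_1))=1$, and thus $\varphi(o_1)=1$.
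Moreover, $o_0$ is joined through the block to $P_1^\circ$ by a path that avoids $P_2$.
So $\alpha_2(g(o_0))=0$, and thus $\varphi(o_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3} for $d=3$]
Convert the formula into an instance $G$ by Lemma~\ref{lem:csp}, and output the sample $X\subseteq\R^4$.
Parts (a) and (b) are Lemmas~\ref{lem:yes3} and~\ref{lem:no3}.
Passing from the maximum norm to the Euclidean norm on $\R^4$ changes $c_3(X)$ by a factor of at most $2$.
\end{proof}

\section{Choosing the density of the sample}\label{sec:density}

\mainOne*

\begin{proof}
Apply Theorem~\ref{thm:3} and write $n=|X|$. We may assume that $N$ is large and that $\varepsilon<1/k$.

For (a), take $M=N^A$ for a constant integer $A$.
The reduction runs in polynomial time, and $n\le N^{C+1+Ak}$.
Once $A$ is large in terms of $\varepsilon$, we have $(C+1+Ak)(\frac1k-\varepsilon)\le A-1$.
Hence $n^{1/k-\varepsilon}\le M/N\le\gamma M$.

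For (b), take $M=2^{\lceil\sqrt N\rceil}$.
Since $n\ge M$, we have $N\le(\log_2n)^2$, and so $\gamma M\ge n^{1/k}/\log^{C'}n$ for a constant $C'$.
A polynomial-time algorithm for the stated problem would decide 3-CNF formulas with $N$ clauses in time $2^{O(\sqrt N)}$.
The Exponential Time Hypothesis rules out time $2^{o(N)}$~\cite{IPZ}.
\end{proof}

\mainTwo*

\begin{proof}
Every $n$-point space satisfies $1\le c_4(X)=O(\sqrt n\log^{3/2}n)$~\cite{Mat}, which gives the upper bound.
For $d=4$ we have $k=2$.
An approximation within $O(n^\beta)$ with $\beta<\frac12$ would solve the problem of Theorem~\ref{thm:1}(a) for any $\varepsilon<\frac12-\beta$.
The last statement follows in the same way from Theorem~\ref{thm:1}(b).
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

We have determined the approximation exponent for embeddings into $\R^4$, and we have located it within a factor $\frac43$ in every dimension $d\ge3$.
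We do not prove a matching algorithm for $d\ne4$, and our reduction does not apply for $d\le2$.
We close with some questions.

\begin{question}
Is $1/\lceil2(d-1)/3\rceil$ the optimal exponent for large $d$?
Lemma~\ref{lem:torus} involves three manifolds whose dimensions add up to $2d-2$, so this obstruction cannot give more.
In particular, can random projection be beaten by a polynomial factor in $\R^6$?
\end{question}

\begin{question}
Is it NP-hard to distinguish constant from polynomial distortion in the plane?
This case is also left open in~\cite{MS}.
Section~\ref{sec:three} does not adapt directly, since curves in a common planar chamber cannot pass each other.
\end{question}

\begin{question}
Can the constant $D_0$ in Theorem~\ref{thm:1} be taken arbitrarily close to $1$, with the same exponent?
\end{question}

\appendix

\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
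Put $c_i=1$ for $2\le i\le d+2$, and let $c_0=\sum_{i\ge2}(i-1)$ and $c_1=-\sum_{i\ne1}c_i$.
Then $\sum_ic_i=\sum_iic_i=0$.
Let $\Lambda\subseteq\R^{d+3}$ be the plane spanned by $(c_i)_i$ and $(ic_i)_i$.
Realize $F$ by barycentric coordinates in the hyperplane $\sum_ix_i=1$, and map it to the quotient of this hyperplane by $\Lambda$, which is an affine space of dimension $d$.

If distinct points $x,x'\in F$ have the same image, then $x-x'$ is a nonzero vector of $\Lambda$ whose positive and negative supports are both faces.
Up to scaling, such a vector is $(c_i)_i$ or $a(t)=(c_i(t-i))_i$ for some $t\in\R$.
The positive support of $(c_i)_i$ has $d+2$ elements, and for $t\le1$ the negative support of $a(t)$ has at least $d+1$ elements. Neither is a face.
For $t>1$, the positive support of $a(t)$ is $\{v_0\}\cup\{v_i:2\le i<t\}$, which is a face exactly when $t\le k+2$.
The negative support is $\{v_1\}\cup\{v_i:i>t\}$, which is a face exactly when $t\ge k+2$.
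So $t=k+2$, and the supports are $\sigma$ and $\tau$.

These faces are maximal and disjoint, so $a(k+2)$ determines a unique pair $\{x,x'\}$, with one point in the interior of each face.
The vectors of $\Lambda$ supported on $\sigma\cup\tau$ form a line.
Hence the affine hulls of the two images meet in a single point, and they are transverse because their dimensions add up to $d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:csp}]
It suffices to reduce from the NP-complete problem of making exactly one variable true in each of a list of triples of variables~\cite{GJ}.
At first we ignore the degree conditions.
We can forbid the value $j$ at a vertex by joining it with an edge of label $j$ to $o_0$ if $j\ne0$, and to $o_1$ if $j=0$.

For each variable $p$, take a path $p_1p_2p_3p_4$ with edge labels $1,2,0$, and forbid the values $2,0,1,2$ at $p_1,p_2,p_3,p_4$, respectively.
Exactly two assignments of the path remain: $(0,2,2,1)$, which we read as true, and $(1,1,0,0)$, which we read as false.
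Thus $p$ is true if and only if $\varphi(p_1)=0$, if and only if $\varphi(p_4)=1$, if and only if $\varphi(p_2)=2$.

For each triple $(p,q,r)$, add a vertex joined to $p_1$, $q_4$, and $r_2$ by edges of labels $0$, $1$, and $2$.
This vertex can be given a value exactly when one of $p,q,r$ is true and the other two are false.
Finally, replace vertices by trees of unlabeled edges, so that all degrees are at most three and $o_0,o_1$ become leaves.
\end{proof}

\end{document}
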